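\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Natural operations on cohomology with coefficients in a crossed-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pointed natural transformation between first cohomology
functors with coefficients in crossed-modules is induced by a butterfly. We
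deduce that natural unital products on $H^1$ are in bijection with braidings,
and commutative ones with symmetric braidings. We do this in three settings:
1) discrete groups, with arbitrary coefficients; 2) finite or profinite groups,
with finite coefficients; 3) Galois cohomology, for a class of algebraic
crossed-modules that includes those used to abelianize the cohomology of
reductive groups in characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a group $\Gamma$ act on a crossed-module $\bbG=[\partial\colon G_1\to G_0]$.
Noohi \cite{No} showed that $H^1(\Gamma,\bbG)$ is functorial in butterflies,
that an equivariant braiding makes it a group, and that this group is abelian if
the braiding is symmetric. He traces the group structure to Breen and to
Garz\'on and del R\'io. A version over a site is (\cite{AN2}, Proposition
7.3.2). Recently, Borovoi and Kang \cite{BK} gave a detailed treatment for
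profinite groups and applied it to non-connected reductive groups.

These results give sufficient conditions. Our aim is to turn them into
classifications. We let the acting group vary over $\Gamma$ or, in Galois
cohomology, we let the field vary over a base field $k$. This gives a functor
$h_{\bbG}=H^1(-,\bbG)$ with values in pointed sets. The question is how much of
the 2-categorical structure these sets remember.

\medskip
\noindent{\em Group cohomology.}
We show that every pointed natural transformation $h_{\bbH}\to h_{\bbG}$ comes
from a $\Gamma$-butterfly (Theorem \ref{T:A}). Call a natural transformation
$h_{\bbG}\times h_{\bbG}\to h_{\bbG}$ a {\bf natural product} if the base point
is a two-sided unit for it. No other axiom is imposed. We prove that Noohi's
construction is a bijection
$$\{\Gamma\text{-equivariant braidings on }\bbG\}\ \xrightarrow{\ \sim\ }\
  \{\text{natural products on }h_{\bbG}\},$$
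under which the commutative products correspond exactly to the symmetric
braidings (Theorem \ref{T:B}). In particular, every natural product is a group
law, nilpotent of class at most $2$. There is no hypothesis on $\Gamma$ or on
the crossed-modules. If they are finite, naturality for finite groups is enough.

\medskip
\noindent{\em Galois cohomology.}
Naturality for field extensions is a weaker requirement, but the same
conclusions hold. Let $k$ be perfect, and consider crossed-modules of smooth
affine $k$-groups with $\ker\partial$ finite of order invertible in $k$. Suppose
that the identity component of the cokernel of $\bbG$ is a torus. Then every
pointed natural transformation $h_{\bbH}\to h_{\bbG}$ comes from a butterfly,
and every natural product on $h_{\bbG}$ is a group law of class at most $2$. The
above bijection holds if the torus is central in the cokernel, and it can fail
otherwise.

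As applications, we classify the natural products for finite crossed-modules
over an arbitrary field. We also show that the group law on Borovoi's
$H^1_{\mathrm{ab}}(-,G)$ \cite{Bo1} is its only natural product, and that the
abelianization map has a universal property ($\S$\ref{S:App}).

\medskip
\noindent{\em Earlier work.}
The passage from multiplications on a monoidal category to braidings is due to
Joyal and Street \cite{JS}; see \cite{AN1} for stacks. What has to be done here
is to construct a morphism of 2-stacks out of an operation on sets. For discrete
groups the idea goes back to Kan and Thurston \cite{KT}. It has been observed
\cite{nF} that their theorem embeds the homotopy category in presheaves on
groups, so we claim little originality for that case of Theorem \ref{T:A}. Their
groups are of no use in the other two settings. Our substitute is Proposition
\ref{P:pres}, whose finite case refines the realization of degree three classes
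by finite crossed-modules \cite{El}.

Over fields, the closest results concern invariants of an algebraic group with
values in abelian cohomology. These are Totaro's description of invariants as
unramified classes (\cite{GMS}, Part I, Appendix C) and the description of
Brauer invariants by central extensions (\cite{BM}, Theorem 2.4; \cite{BDLM},
Theorem 3.4). Proposition \ref{P:group} is a nonabelian version of Totaro's
argument. To pass from groups to crossed-modules we use the elementary
obstruction of Colliot-Th\'el\`ene and Sansuc (\cite{CTS}, $\S$2.2). Borovoi
\cite{Bo2} studies a different existence problem for group laws, in which the
field is fixed and the group varies.

\medskip
\noindent{\em What is not done.}
We treat only $H^1$. We do not classify products for algebraic crossed-modules
outside the class described above; $\S$\ref{SS:limits} shows that butterflies
and braidings do not give the answer in general.

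\section{Notation and conventions}

Our conventions for crossed-modules, cocycles and braidings are those of
\cite{No}. In particular, $\partial\{g,h\}=g^{-1}h^{-1}gh$. We work in one of
three settings.

\begin{itemize}
\item[(D)] $\Gamma$ is a discrete group and crossed-modules are arbitrary
$\Gamma$-crossed-modules. A {\em test object} is a homomorphism
$\Lambda\to\Gamma$, morphisms are homomorphisms over $\Gamma$, and
$h_{\bbG}(\Lambda)=H^1(\Lambda,\bbG)$. The site is that of $\Gamma$-sets.

\item[(P)] The same, with $\Gamma$ and $\Lambda$ profinite, everything
continuous, and $G_0$, $G_1$ finite. The site is that of finite $\Gamma$-sets.
If $\Gamma$ is finite, one may allow only finite $\Lambda$.

\item[(G)] $k$ is a perfect field of characteristic exponent $p$, and
$\Gamma=\Gamma_k$ is its absolute Galois group. Crossed-modules consist of
smooth affine $k$-groups, and the group scheme $\ker\partial$ is finite of order
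prime to $p$. A test object is a field extension $K/k$, and
$h_{\bbG}(K)=H^1(\Gamma_K,\bbG(K_s))$. The site is that of smooth $k$-schemes
with the \'etale topology. Stacks are evaluated on limits of such schemes by
passing to the colimit.
\end{itemize}

Butterflies and braidings are always $\Gamma$-equivariant; in (G) this means
algebraic and defined over $k$. For the crossed-module $\bbG$ we write
$$M=\ker\partial,\qquad A=\coker\partial,\qquad T=A^{\circ},\qquad C=A/T,$$
with $T=1$ in (D) and (P). We say that $\bbG$ is {\bf toral} if $T$ is a torus.
This is no condition in (D) and (P). Finite \'etale $k$-groups are identified
with their groups of $\kb$-points.

We denote the group stack of $\bbG$ by $\mcG$ and its classifying 2-stack by
$B\bbG$. We write $[X,Y]$ for the set of equivalence classes of morphisms of
2-stacks, and $[X,Y]_*$ for the pointed version. The standard facts
(A1)--(A3) about these objects are recalled in the appendix.

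\section{Simply connected presentations}

We call a group $S$ {\bf simply connected} if $H_1(S,\Z)=H_2(S,\Z)=0$ in
settings (D) and (P), and if it is connected, semisimple and simply connected in
setting (G). In this section we show that every crossed-module is equivalent to
one of the form $[S\to\Delta]$ with $S$ simply connected. We then use this to
descend morphisms from $B\Delta$.

\subsection{Two vanishing statements}

Recall that, for a torus over $\kb$, the cohomology of its classifying stack
with coefficients in $\Z/n$, $n$ prime to $p$, is a polynomial ring on classes
of degree $2$.

\begin{lem}\label{L:vanish}
In setting (G), the following hold.
\begin{itemize}
\item[(a)] If $\bbG$ is toral, the gerbe $\mcG\to A$ has a section over $\kb$.
\item[(b)] If $P$ is a smooth connected affine $\kb$-group and $\mu$ is the
group of roots of unity in $\kb$, then $H^3(BP,\mu)=0$.
\end{itemize}
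\end{lem}

\begin{proof}
(a) Since $H^3(BT_{\kb},M)=0$, the morphism $BT\to BA$ has a pointed lift to
$B\bbG$ over $\kb$. Taking loops gives a section over $T$, which we translate to
the other components of $A$.

(b) Let $R\subset P$ be a Borel subgroup. The morphism $BR\to BP$ is smooth and
proper with fiber $P/R$, and $H^1(P/R,\mu)=0$. The Leray spectral sequence gives
an exact sequence
$$H^2(BR,\mu)\to H^2(P/R,\mu)\to H^3(BP,\mu)\to H^3(BR,\mu).$$
The last group is zero, as $R$ is an extension of a torus by a connected
unipotent group. The first map is obtained from $X^*(R)\to\Pic(P/R)$, which has
finite cokernel, by tensoring with the divisible group $\mu(-1)$. So it is
surjective.
\end{proof}

\subsection{Existence of presentations}

\begin{prop}\label{P:pres}
For every crossed-module $\bbH$ there is a crossed-module $[S\to\Delta]$, in the
same setting and with $S$ simply connected, together with a pointed equivalence
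$B\bbH\simeq B[S\to\Delta]$.
\end{prop}

\begin{proof}
Let $N$ and $P$ be the kernel and cokernel of $\bbH$, and let
$\kappa\in H^3(BP,N)$ be its Postnikov invariant. Put $\Pi=P\rtimes\Gamma$ in
(D) and (P), and $\Pi=\pi_0(P)\rtimes\Gamma$ in (G). We first find a simply
connected group $S$ with an action of $\Pi$, and $\Pi$-modules
$N\subset I\subset Z(S)$, such that $\kappa$ vanishes in $H^3(BP,I)$.

In (D), let $I=\Map(\Pi,N)$ be the coinduced module, which is acyclic. Let
$R=\Z\oplus I$ be the ring in which $I^2=0$, and let $S$ be the Steinberg group
of $R[t,t^{-1}]$. It is simply connected with center $K_2(R[t,t^{-1}])$
(\cite{Milnor}, $\S$5). The symbol $i\mapsto\{1+i,t\}$ is injective by the
fundamental theorem of $K$-theory (\cite{We}, V.8.2). It is equivariant by
functoriality.

In (P), the acyclic module of continuous maps $\Pi\to N$ is the union of the
modules $\Map(\Omega,N)$, where $\Omega$ runs over the finite quotients of
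$\Pi$. We take for $I$ one that contains $N$ and kills $\kappa$. Choose $n\geq5$
with $nN=0$ and a prime $q\equiv1 \bmod n$. The group $SL_n(\mathbb{F}_q)$ is
simply connected (\cite{Milnor}, $\S\S$5, 9) and its center is cyclic of order
$n$. So we can take $S=\Map(\Omega,SL_n(\mathbb{F}_q)^d)$ for large $d$.

In (G), embed the abstract group $N$ in $\mu^d$. This embeds the $\Pi$-module
$N$ in the coinduced module $J$ of continuous maps $\Pi\to\mu^d$. By Shapiro's
lemma and Lemma \ref{L:vanish},
$H^3(BP,J)=H^3(BP^{\circ}_{\kb},\mu^d)=0$. Up to isomorphism, $J$ does not
change if we let $\Pi$ act also on $\mu$, through $\Gamma$. It is then the union
of the centers $\Map(\Omega,\mu_n^d)$ of the Weil restrictions
$R_{\Omega/k}SL_n^d$. Here $n$ is prime to $p$, and $\Omega$ is regarded as a
finite \'etale $k$-scheme with an action of $P$. We take for $S$ one of these
groups whose center $I$ contains $N$ and kills $\kappa$.

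In all cases, $\kappa$ is the coboundary of a reduced class in $H^2(BP,I/N)$.
Such a class is given by an extension $1\to I/N\to E\to P\to1$. With the
appropriate choice of sign, the crossed-module $[I\to E]$ has invariant
$\kappa$, so it is equivalent to $\bbH$ by (A2). Let $E$ act on $S$ through $P$,
and put
$$\Delta=(E\ltimes S)/\{(\partial i,i^{-1}) : i\in I\}.$$
Since $I$ is central in $S$, the subgroup on the right is normal and centralizes
$S$. Thus $[S\to\Delta]$ is a crossed-module. Its kernel is $N$ and its cokernel
is $P$, so $[I\to E]\to[S\to\Delta]$ is an equivalence. The groups $E$ and
$\Delta$ are finite in (P). They are smooth and affine in (G), because $I$ is
finite \'etale.
\end{proof}

\subsection{Descent}

The next lemma is a truncated form of the universal property of Quillen's plus
construction. It applies in particular to $B\Delta\to B[S\to\Delta]$, whose
fiber is $BS$.

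\begin{lem}\label{L:descent}
Let $q\colon Z\to X$ be a morphism of 2-stacks whose fibers are locally
equivalent to $BS$, with $S$ simply connected. Let $Y=B\bbG$, with $\bbG$ toral.
Then $q^*\colon[X,Y]\to[Z,Y]$ is injective. Its image consists of the morphisms
that induce the trivial homomorphism $S\to A$ on the fibers. In setting (G),
$q^*$ is bijective.
\end{lem}

\begin{proof}
Let $\Map^0(Z,Y)$ be the 2-groupoid of morphisms satisfying the stated
condition. We show that $\Map(X,Y)\to\Map^0(Z,Y)$ is an equivalence. This is
local on $X$. So it is enough to show that the morphism of 2-stacks
$Y\to\underline{\Map}^0(BS,Y)$ is an equivalence. Evaluation at the base point
is a retraction of this morphism. As $Y$ is connected, it suffices to show that
the fiber of the evaluation over the base point of $Y$ is trivial. That fiber is
the stack of pointed morphisms $BS\to B^2M$, that is, of central extensions of
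$S$ by $M$.

In (D) and (P), such an extension has a unique splitting, since
$H^1(S,M)=H^2(S,M)=0$. In (G), an extension over a smooth scheme $U$ is an
$M$-torsor on $S\times U$ trivialized along $1\times U$. The variety $S_{\kb}$
has only constant units and trivial Picard group, so $H^1(S_{\kb},M)=0$. By
smooth base change, the trivialization extends uniquely to $S\times U$. The
resulting section is a homomorphism because $S\times S$ is connected. Finally,
in (G) every homomorphism $S_U\to A_U$ lands in the torus $T_U$ and is therefore
trivial.
\end{proof}

\section{Natural transformations and butterflies}

\begin{thm}\label{T:A}
Let $\bbH$ and $\bbG$ be crossed-modules, with $\bbG$ toral. Every natural
transformation $\phi\colon h_{\bbH}\to h_{\bbG}$ is induced by some
$f\in[B\bbH,B\bbG]$. In settings (D) and (P), $f$ is unique. If $\phi$ preserves
base points, it is induced by a butterfly $\bbH\to\bbG$.
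\end{thm}

The last assertion follows from the first. Indeed, if $\phi$ preserves the base
point on the test object $\Gamma$ (resp., $k$), then $f$ can be made pointed,
and (A1) applies. By Proposition \ref{P:pres}, we may assume that
$\bbH=[S\to\Delta]$ with $S$ simply connected. We write $X=B\bbH$, $Y=B\bbG$,
and $q\colon B\Delta\to X$ for the natural morphism.

\begin{proof}[Proof in settings (D) and (P)]
For the test object $\Delta\rtimes\Gamma$ we have
$$h_{\bbH}(\Delta\rtimes\Gamma)=[B\Delta,X],\qquad
  h_{\bbG}(\Delta\rtimes\Gamma)=[B\Delta,Y].$$
The restriction of the class $q$ to the subgroup $S\to\Delta\rtimes\Gamma$
(more precisely, its pullback along this homomorphism) is trivial, so it is
inflated from the trivial group. By naturality, the same is true of $\phi(q)$.
Hence $\phi(q)$ induces the trivial homomorphism $S\to A$. By Lemma
\ref{L:descent}, there is a unique $f\in[X,Y]$ with $fq=\phi(q)$.

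Now let $x\in h_{\bbH}(\Lambda)$. The fiber of $q$ over $x$ is a gerbe on the
site of $\Lambda$-sets, given by an extension $1\to S\to E\to\Lambda\to1$. Its
projection to $B\Delta$ gives a homomorphism $u\colon E\to\Delta\rtimes\Gamma$
over $\Gamma$ with $x|_E=u^*q$. (This is the one-winged butterfly of $x$ in
\cite{No}, $\S$7.1.) Therefore,
$$\phi(x)|_E=u^*\phi(q)=u^*(fq)=f(x)|_E.$$
Lemma \ref{L:descent}, applied to this gerbe, says that
$h_{\bbG}(\Lambda)\to h_{\bbG}(E)$ is injective. So $\phi(x)=f(x)$. Note that in
(P), if $\Gamma$ and $\Lambda$ are finite, all the groups we used are finite.
\end{proof}

\section{The case of Galois cohomology}

In this section we prove Theorem \ref{T:A} in setting (G). The groups
$\Delta\rtimes\Gamma$ and $E$ are no longer test objects, and we replace each of
them by a function field. Throughout, $Y=B\bbG$ with $\bbG$ toral.

\subsection{Split extensions}

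We call a regular field extension $L/K$ {\bf split} if the inclusion
$K_s^{\times}\to(K_sL)^{\times}$ has a $\Gamma_K$-equivariant retraction.

\begin{lem}\label{L:inj}
If $L/K$ is split, then $h_{\bbG}(K)\to h_{\bbG}(L)$ is injective.
\end{lem}

\begin{proof}
Let $y,y'\in Y(K)$ become equivalent over $L$. The stack of equivalences
$y\to y'$ is a $K$-form of $\mcG$, so it is a gerbe over a $K$-form of the
variety $A$. It has an $L$-point, lying over a point $d\in D(L)$ of a connected
component $D$ of that form. Since $L/K$ is regular, $D$ is geometrically
connected. So $D_{K_s}$ is isomorphic to a split torus as a variety. The band of
the gerbe on $D$ is constant over $K_s$, hence comes from a finite
$\Gamma_K$-module $M'$ of order prime to $p$. Let $\alpha\in H^2(D,M')$ be the
class of the gerbe. Then $d^*\alpha=0$, and $\alpha$ vanishes over $K_s$ by
Lemma \ref{L:vanish}(a).

Let $\rho$ be a retraction. The composite
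$$\mathcal{O}(D_{K_s})^{\times}\xrightarrow{\ d^*\ }(K_sL)^{\times}
  \xrightarrow{\ \rho\ }K_s^{\times}$$
is the identity on constants. Since $\mathcal{O}(D_{K_s})$ is a ring of Laurent
polynomials, the composite is evaluation at a unique point $d_0\in D(K_s)$. By
equivariance, $d_0\in D(K)$. It remains to show that $d_0^*\alpha=0$.

Choose an exact sequence $1\to M'\to T_1\to T_2\to1$ with $T_1$ and $T_2$ tori
over $K$. Let $W$ be one of $D$, $\Spec L$, $\Spec K$. As $\Pic(W_{K_s})=0$, the
truncation $\tau_{\leq1}R\Gamma(W_{K_s},M')$ is the complex
$$F(W)=[X_*(T_1)\to X_*(T_2)]\otimes\mathcal{O}(W_{K_s})^{\times}.$$
Hence, functorially in $W$,
$$H^2(\Gamma_K,F(W))=\ker\big(H^2(W,M')\to H^2(W_{K_s},M')\big).$$
In particular, $\alpha\in H^2(\Gamma_K,F(D))$. The map
$d_0^*\colon F(D)\to F(\Spec K)$ equals $\rho\circ d^*$. So
$d_0^*\alpha=\rho(d^*\alpha)=0$, and $d_0$ lifts to an equivalence $y\to y'$
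over $K$.
\end{proof}

\begin{lem}\label{L:split}
The extension $K(t_1,\dots,t_n)/K$ is split. If $\mathcal{E}$ is a gerbe over
$K$ with $\mathcal{E}_{K_s}\simeq BS_{K_s}$ and $S$ simply connected, then
$\mathcal{E}$ has a point over some split extension of $K$.
\end{lem}

\begin{proof}
Choose a finite separable $K'/K$ with $\mathcal{E}_{K'}\simeq BS_{K'}$, and an
embedding $S\subset GL_n$. Left multiplication on $n\times n$ matrices defines a
vector bundle on $\mathcal{E}_{K'}$. Let $\mathcal{V}$ be the total space of its
direct image on $\mathcal{E}$. Then $\mathcal{V}_{K_s}=[W/S]$, where the
representation $W$ has the space of matrices as a direct summand. So
$\mathcal{V}$ is a smooth geometrically integral algebraic stack with
generically trivial stabilizers. It therefore has a dense open subscheme. Let
$L$ be its function field. Clearly $\mathcal{E}(L)\neq\emptyset$.

We have $K_sL=K_s(W)^S$. As $S$ is connected and has no nontrivial characters,
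the irreducible factors of an invariant rational function on $W$ are invariant,
and every invariant prime divisor has an invariant equation. Thus
$(K_sL)^{\times}/K_s^{\times}$ is free on the prime divisors of
$\mathcal{V}_{K_s}$, which are permuted by $\Gamma_K$. An extension of a
permutation module by $K_s^{\times}$ splits, by Shapiro's lemma and Hilbert 90.
The same argument, with $S=1$ and $\mathcal{V}$ an affine space, proves the
first assertion.
\end{proof}

\subsection{When the source is a group}

\begin{lem}\label{L:purity}
Let $\mathcal{U}$ be a smooth algebraic stack over $k$.
\begin{itemize}
\item[(a)] A morphism to $Y$ defined outside a closed substack of codimension at
least $2$ extends to $\mathcal{U}$.
\item[(b)] Let $\mathcal{V}\to\mathcal{U}$ be a vector bundle. A morphism
$\mathcal{V}\to Y$ descends to $\mathcal{U}$ if its composite with $Y\to BC$
does.
\end{itemize}
\end{lem}

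\begin{proof}
Let $j$ be the open immersion in (a), or the projection in (b). In both cases
$$j_*\Gm=\Gm,\quad R^1j_*\Gm=0,\quad j_*M=M,\quad R^1j_*M=R^2j_*M=0.$$
For $\Gm$ this holds because $\mathcal{U}$ is regular. For $M$ it is
cohomological purity, resp., homotopy invariance (\cite{Milne}, Chapter VI).
The fibers of $BA\to BC$ are locally products of copies of $B\Gm$, and those of
$Y\to BA$ are locally $B^2M$. It follows, one stage at a time, that for every
$c\colon\mathcal{U}\to BC$ pullback along $j$ is an equivalence from the lifts
of $c$ to $Y$ to the lifts of $cj$ to $Y$. This proves (b). For (a), we first
extend the $C$-torsor by purity of the branch locus.
\end{proof}

\begin{prop}\label{P:group}
Let $\Delta$ be a smooth affine $k$-group. Every natural transformation
$\psi\colon H^1(-,\Delta)\to h_{\bbG}$ is induced by a morphism $B\Delta\to Y$.
\end{prop}

\begin{proof}
There is a representation $V$ of $\Delta$ with an invariant open subset $V'$,
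whose complement has codimension at least $2$, such that $V'$ is a
$\Delta$-torsor over a smooth variety $U$ (\cite{To}, Remark 1.4). Let $\xi$ be
the generic fiber of this torsor. Spread out $\psi(\xi)$ to an object
$y\in Y(W)$, with $W\subset U$ open and dense.

\medskip
\noindent{\em Extension to $[V/\Delta]$.}
Let $v\notin W$ be a point of codimension $1$. Let $R$ be the henselization of
$\mathcal{O}_{U,v}$ and $F$ its fraction field. Since $k$ is perfect, $k(v)$ is
separably generated over $k$, so it lifts to a subfield of $R$ containing $k$.
Since $\Delta$ is smooth, our torsor is isomorphic over $R$ to the base change
of its closed fiber. Thus $\xi_F$ comes from $k(v)$. By naturality, so does
$\psi(\xi)_F$. Hence $y_F$ extends to $R$.

Spread out this extension, and its identification with $y$, to an \'etale
neighborhood $U'\to U$ of $v$ with the same residue field. After shrinking $U'$,
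we may assume that $U'\to U$ restricts to an open immersion over the reduced
complement of $W$. Then $W$ and $U'$ form an elementary Nisnevich square, and
$y$ glues to an object on an open set containing $W$ and $v$. After finitely
many such steps, the complement of $W$ has codimension at least $2$. By Lemma
\ref{L:purity}(a), $y$ extends to $[V/\Delta]$.

\medskip
\noindent{\em Descent to $B\Delta$.}
The image of $y$ in $BC$ is a $\Delta$-equivariant $C$-torsor on $V$. As $\xi$
is trivial over $k(V)$, naturality shows that the generic fiber of this
$C$-torsor comes from $k$. As $V$ is normal, the $C$-torsor itself comes from
$k$. Pullback of $C$-torsors along $\Delta^n\times V\to\Delta^n$ is fully
faithful, so the equivariant structure descends too. By Lemma
\ref{L:purity}(b), $y$ comes from a morphism $g\colon B\Delta\to Y$. By
construction, $g(\xi)=\psi(\xi)$.

\medskip
\noindent{\em Comparison with $\psi$.}
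Let $E$ be a $\Delta$-torsor over $K$. The twist of $V$ by $E$ is a $K$-vector
space, so its function field $L$ is purely transcendental over $K$. The twist of
$V'$ maps dominantly to $U$. This gives an embedding $k(U)\subset L$ for which
$\xi_L\cong E_L$. Hence $g(E)_L=\psi(E)_L$. By Lemmas \ref{L:inj} and
\ref{L:split}, $g(E)=\psi(E)$.
\end{proof}

\subsection{When the source is a crossed-module}\label{SS:end}

\begin{proof}[Proof of Theorem \ref{T:A} in setting (G)]
By Proposition \ref{P:group}, the composite
$H^1(-,\Delta)\to h_{\bbH}\to h_{\bbG}$ is induced by a morphism
$B\Delta\to Y$. By Lemma \ref{L:descent}, this morphism is of the form $fq$. So
$f$ and $\phi$ agree on all classes that lift to $H^1(-,\Delta)$. Let
$x\in h_{\bbH}(K)$. By Lemma \ref{L:split}, applied to the fiber of $q$ over
$x$, the class $x$ lifts over a split extension $L/K$. Thus
$f(x)_L=\phi(x)_L$, and Lemma \ref{L:inj} gives $f(x)=\phi(x)$.
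\end{proof}

\section{Natural products and braidings}

We return to an arbitrary one of the three settings.

\begin{thm}\label{T:B}
Let $\bbG$ be a toral crossed-module.
\begin{itemize}
\item[(1)] Every natural product on $h_{\bbG}$ is a group law, nilpotent of
class at most $2$.
\item[(2)] Suppose that $T$ is central in $A$, which is automatic in (D) and
(P). Then every natural product is induced by a unique braiding. The set of
natural products is either empty or a torsor under
$\Hom_{\Gamma}(C\otimes C,M)$.
\item[(3)] The product induced by a braiding is commutative on all test objects
if and only if the braiding is symmetric.
\end{itemize}
\end{thm}

We write $Y=B\bbG$. We denote by $\iota\colon H^2(-,M)\to h_{\bbG}$ the map
induced by $[M\to1]\to\bbG$, and by $\bar{x}\in H^1(-,C)$ the image of a class
$x\in h_{\bbG}$.

\subsection{A two-dimensional test object}

Let $\Theta$ be $\Z^2$ in (D) and $\hat{\Z}^2$ in (P), mapping trivially to
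$\Gamma$. Let $\chi_1$ and $\chi_2$ be its two coordinates. In (G), let
$\Theta=\kb((s))((t))$, fix a compatible system of roots of unity, and let
$\chi_1$ and $\chi_2$ be the prime-to-$p$ Kummer characters of $s$ and $t$. In
each case, multiplication by $\chi_1\cup\chi_2$ identifies $M$ with
$H^2(\Theta,M)$.

\begin{lem}\label{L:test}
\begin{itemize}
\item[(a)] Two elements of $M=H^2(\Theta,M)$ have the same image under $\iota$
if and only if they lie in the same $C$-orbit.
\item[(b)] In (G), the map $h_{\bbG}(\kb(s))\to H^1(\kb(s),C)$ is surjective.
\item[(c)] Let $c\in C$, of order prime to $p$ in (G). Then the classes
$c^{\chi_1},c^{\chi_2}\in H^1(\Theta,C)$ lift to $h_{\bbG}(\Theta)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By the fibration $B^2M\to Y\to BA$, the fibers of $\iota$ are the orbits of
$H^0(\Theta,A)$. Every element of this group lifts to a section of $\mcG$ over
$\Theta$. In (D) and (P) this is because $\Theta$ acts trivially, and in (G) it
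is Lemma \ref{L:vanish}(a). So the element acts on $B^2M$ by a pointed
automorphism, namely by its action on $M$.

(b) The obstructions lie in $H^2$ of a torus and $H^3$ of a finite module. These
groups vanish over $\kb(s)$ by Tsen's theorem.

(c) In (D) and (P), lift $c$ to $g\in G_0$ and use the cocycle $(g^{\chi_i},1)$.
In (G), apply (b) to $\kb(s)$ and $\kb(t)$.
\end{proof}

\subsection{In the presence of a braiding}\label{SS:braided}

Suppose that $\bbG$ is braided. Then $A$ is commutative and acts trivially on
$M$. The group law of (\cite{No}, $\S$4.1) is given on cocycles by
$(u_1,\varepsilon_1)(u_2,\varepsilon_2)=(u_1u_2,\varepsilon)$, where
\begin{equation}\label{E:prod}
\varepsilon(\sigma,\tau)=\varepsilon_1(\sigma,\tau)^{u_2(\sigma\tau)}\cdot
\varepsilon_2(\sigma,\tau)\cdot
\{u_2(\sigma),{}^{\sigma}\!u_1(\tau)\}^{{}^{\sigma}\!u_2(\tau)}.
\end{equation}
The image of $\iota$ is central by this formula. It is also the kernel of the
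homomorphism to the abelian group $H^1(-,A)$. So $h_{\bbG}$ is nilpotent of
class at most $2$. In setting (G) it is a torsion group, because $H^2(K,M)$ and
$H^1(K,A)$ are.

\begin{prop}\label{P:unique}
The braidings on $\bbG$ form a torsor under $\Hom_{\Gamma}(C\otimes C,M)$, and
distinct braidings induce distinct natural products. The product of a braiding
is commutative if and only if the braiding is symmetric.
\end{prop}

\begin{proof}
By the axioms of a braiding, the other braidings are exactly the brackets
$\{g,h\}'=\{g,h\}\,b(g,h)$, where $b\colon A\times A\to M$ is equivariant and
bimultiplicative. Such a $b$ factors through $C\times C$. By \eqref{E:prod}, the
two products are related by
$$x\cdot'y=x\cdot y\cdot\iota(\bar{y}\cup_b\bar{x}).$$
Suppose that $b(c,c')\neq1$. In (G) we may take $c$ and $c'$ of order prime to
$p$. By Lemma \ref{L:test}(c), there are $x,y\in h_{\bbG}(\Theta)$ with
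$\bar{y}=c^{\chi_1}$ and $\bar{x}=(c')^{\chi_2}$. Then
$\bar{y}\cup_b\bar{x}=b(c,c')$, and Lemma \ref{L:test}(a) gives
$x\cdot'y\neq x\cdot y$. In (P), the classes $x$ and $y$ come from a finite
quotient of $\Theta$, and the products already differ there.

By (A3), the opposite product $(x,y)\mapsto yx$ is induced by the braiding
$(g,h)\mapsto\{h,g\}^{-1}$. So the product is commutative exactly when
$\{g,h\}=\{h,g\}^{-1}$ for all $g$ and $h$.
\end{proof}

\subsection{Constructing a braiding}

For a pointed morphism $m\colon Y\times Y\to Y$, we call $e_1=m(-,*)$ and
$e_2=m(*,-)$ its {\em axes}. We use the same letters for the induced
endomorphisms of $A$, $C$ and $M$. Since $m$ induces a homomorphism on $\pi_1$
and an equivariant map on $\pi_2$,
\begin{equation}\label{E:commute}
e_2(A)\text{ commutes with }e_1(A)\text{ and acts trivially on }e_1(M).
\end{equation}

\begin{lem}\label{L:axes}
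If the axes of $m$ induce the identity on $h_{\bbG}$, they induce the identity
on $C$ and on $M$.
\end{lem}

\begin{proof}
We claim that $e_i$ is bijective on $C$ and $M$ and preserves every $C$-orbit in
them. In (D) and (P), this holds because $e_i$ is freely homotopic to the
identity, by Theorem \ref{T:A}. Consider (G). Every cyclic subgroup
$\langle c\rangle\subset C$ is a quotient of $\Gamma_{\kb(s)}$, so Lemma
\ref{L:test}(b) shows that $e_i(c)$ is conjugate to $c$. Lemma \ref{L:test}(a)
gives the corresponding statement for $M$. So $e_i$ is injective on the finite
groups $C$ and $M$, and the claim follows.

By \eqref{E:commute}, $C$ is now abelian and acts trivially on $M$. So the
orbits are single points.
\end{proof}

In setting (G), the axes need not be invertible on $T$. The next proposition
gets around this.

\begin{prop}\label{P:exist}
Suppose that $T$ is central in $A$, and that there is a pointed morphism
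$m\colon Y\times Y\to Y$ whose axes induce the identity on $C$ and $M$. Then
$\bbG$ admits a braiding.
\end{prop}

\begin{proof}
We have $A=Te_1(A)=Te_2(A)$. By \eqref{E:commute}, $A$ is commutative and acts
trivially on $M$. For a stack $Z$ and $x\in H^1(Z,A)$, let
$\kappa(x)\in H^3(Z,M)$ be the pullback of the Postnikov invariant, and put
$$\lambda(x,y)=\kappa(x+y)-\kappa(x)-\kappa(y).$$
The morphism $m$ induces addition on $M$. So (A2) gives
$\kappa(e_1x+e_2y)=\kappa(x)+\kappa(y)$. As $\kappa(0)=0$, it follows that
\begin{equation}\label{E:lambda}
\lambda(e_1x,e_1y)=\lambda(x,y),\qquad \lambda(e_1x,e_2y)=0.
\end{equation}

Call a class {\em small} if it comes from $H^1(Z,T)$. The $e_i$ preserve small
classes, and $e_ix-x$ is always small. We claim that
$$\lambda(t,y+t')=\lambda(t,y)\quad\text{for small } t \text{ and } t'.$$
This is trivial if $T=1$. In general, it is enough to treat the universal case
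$Z=BT\times BT\times BA$. The difference of the two sides is a class of degree
$3$ that vanishes for $t=0$ and for $t'=0$. The reduced geometric cohomology of
$BT$ is free and starts in degree $2$. By the K\"unneth formula, the summand of
$H^*(Z,M)$ killed by both restrictions starts in degree $4$. This proves the
claim.

For small $t$, the claim and \eqref{E:lambda} give
$$\lambda(t,y)=\lambda(e_1t,e_1y)=\lambda(e_1t,e_2y)=0.$$
That is, $\kappa(y+t)=\kappa(y)+\kappa(t)$ for all $y$. Hence $\lambda$ does not
change when a small class is added to either argument, and
$\lambda(x,y)=\lambda(e_1x,e_2y)=0$ for all $x$ and $y$.

By (A2), the addition maps of $A$ and $M$ are therefore induced by a pointed
morphism $Y\times Y\to Y$. Its axes are the identity on homotopy sheaves, so
they are equivalences. Precomposing with their inverses, we get a unital
multiplication. It gives a braiding by (A3).
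\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Suppose we are given a natural product. Since
$h_{\bbG}\times h_{\bbG}=h_{\bbG\times\bbG}$, Theorem \ref{T:A} shows that it is
induced by a pointed morphism $m\colon Y\times Y\to Y$. The axes induce the
identity on $h_{\bbG}$, hence on $C$ and $M$ by Lemma \ref{L:axes}.

We define a crossed-module $\bbG'$, with classifying 2-stack $Y'$, and pointed
morphisms $r\colon Y\to Y'$ and $i\colon Y'\to Y$. If $T$ is central, take
$\bbG'=\bbG$ and let $r$ and $i$ be the identity. Otherwise, let $A'=e_1(A)$,
let $G_0'$ be its preimage in $G_0$, and put $\bbG'=[G_1\to G_0']$. Then
$Y'=Y\times_{BA}BA'$, and $e_1$ factors as $ir$, with $i$ the projection. The
identity component $e_1(T)$ of $A'$ commutes with $T$ and with $e_2(A)$, so it
is central. The component group of $A'$ is $C$, because $e_1$ is the identity on
$C$.

In both cases $ir$ induces the identity on $h_{\bbG}$. The morphism
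$m'=r\circ m\circ(i\times i)$ has axes $f_j=re_ji$, and these are the identity
on $C$ and $M$. By Proposition \ref{P:exist}, $\bbG'$ has a braiding. We use it
to make $[Y'\times Y',Y']_*$ a group, and in this group we put
$$m''=m'\cdot\big((f_1\pr_1)^{-1}\cdot\pr_1\big)\cdot
      \big((f_2\pr_2)^{-1}\cdot\pr_2\big).$$
Both axes of $m''$ are the identity in $[Y',Y']_*$. By (A3), $m''$ is the
multiplication of a (possibly different) braiding on $\bbG'$. For
$x,y\in h_{\bbG}$ we have $f_j(rx)=rx$ and $f_j(ry)=ry$, so
$$m''(rx,ry)=m'(rx,ry)=r\,m(x,y).$$

If $T$ is central, this says that the given product is induced by a braiding on
$\bbG$. With $\S$\ref{SS:braided}, this proves (2) and (3), and also (1) when
$T$ is central. In the remaining case we are in setting (G), and $r$ embeds
$h_{\bbG}(K)$ as a submonoid of $h_{\bbG'}(K)$. The latter is a torsion group of
class at most $2$. A submonoid of a torsion group is a subgroup, and (1)
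follows.
\end{proof}

\section{Applications and counterexamples}\label{S:App}

\subsection{Finite crossed-modules over an arbitrary field}

For finite coefficients, the restrictions in setting (G) can be removed.

\begin{cor}
Let $k$ be any field, of characteristic exponent $p$, and $\bbG$ a
crossed-module of finite \'etale $k$-groups. Let $M_p$ be the $p$-primary part
of $\ker\partial$ (trivial if $p=1$). The natural products on
$K\mapsto H^1(K,\bbG)$ are in bijection with the braidings on
$[G_1/M_p\to G_0]$. The commutative ones correspond to the symmetric braidings.
\end{cor}

\begin{proof}
A field of characteristic $p$ has $p$-cohomological dimension at most $1$. So
dividing by $M_p$ does not change the functor. Passing to the perfect closure is
functorial in $K$ and does not change $H^1(K,\bbG)$. So we may assume that $k$
is perfect and apply Theorem \ref{T:B}.
\end{proof}

\subsection{Reductive groups}

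Let $G$ be a reductive group over a perfect field $k$, not necessarily
connected. Assume that $M=\ker(G^{\mathrm{sc}}\to G)$ has order prime to $p$.
Then $[G^{\mathrm{sc}}\to G]$ is toral. Its first cohomology is denoted by
$H^1_{\mathrm{cr}}(-,G)$ in \cite{BK}. If $G$ is connected, or quasi-connected
in the sense of {\em loc.~cit.}, this crossed-module carries Deligne's symmetric
braiding, and the resulting abelian group is $H^1_{\mathrm{ab}}(-,G)$.

\begin{cor}
\begin{itemize}
\item[(1)] For toral $\bbG$, every natural transformation
$H^1(-,G)\to h_{\bbG}$ factors uniquely through $H^1_{\mathrm{cr}}(-,G)$.
\item[(2)] If $G$ is quasi-connected, the natural products on
$H^1_{\mathrm{ab}}(-,G)$ are in bijection with
$\Hom_{\Gamma}(\pi_0G\otimes\pi_0G,M)$. In particular, if $G$ is connected, the
usual group law is the only natural product.
\end{itemize}
\end{cor}

\begin{proof}
In (1), existence follows from Proposition \ref{P:group} and Lemma
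\ref{L:descent}. Uniqueness follows from Lemmas \ref{L:inj} and \ref{L:split},
as in $\S$\ref{SS:end}. Part (2) is a case of Theorem \ref{T:B}(2).
\end{proof}

\subsection{The role of the hypotheses}\label{SS:limits}

In the first four examples, $k=\mathbb{C}$.

\begin{ex}
Theorem \ref{T:A} fails if $\bbG$ is not toral. The set $H^1(K,PGL_5)$ consists
of the Brauer classes of index dividing $5$, so doubling is a natural operation
on it. An endomorphism of $PGL_5$ is trivial or an automorphism, so it acts on
these classes by $0$ or $\pm1$.
\end{ex}

\begin{ex}
Theorem \ref{T:A} fails if infinite kernels are allowed in (G). The functor
attached to $[\Gm\to1]$ is the Brauer group, on which $\hat{\Z}$ acts
faithfully. Butterflies account only for $\operatorname{End}(\Gm)=\Z$.
\end{ex}

\begin{ex}
Uniqueness in Theorem \ref{T:A} fails in (G). The extension $\mu_4$ of $\mu_2$
by $\mu_2$ gives a nontrivial morphism $B\mu_2\to B^2\mu_2$. It induces
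$(a)\mapsto(a)\cup(-1)=0$.
\end{ex}

\begin{ex}
Theorem \ref{T:B}(2) fails if $T$ is not central. Let $A=\Gm^2\rtimes\Z/2$,
where $\Z/2$ swaps the factors. By Hilbert 90, $H^1(K,A)=H^1(K,\Z/2)$, which is
naturally a group. But $[1\to A]$ has no braiding, as $A$ is not commutative.
\end{ex}

\begin{ex}
Finiteness cannot be dropped in (P). If $A$ is a discrete nonabelian
torsion-free group with trivial action, then $H^1(\Lambda,A)$ is a point for
every profinite $\Lambda$. Again $[1\to A]$ has no braiding.
\end{ex}

\section{Appendix: review of classifying 2-stacks}

We state here the standard facts used above. They hold over any site.

\medskip
\noindent{\em (A1) Butterflies.}
The 2-stack $B\bbG$ of $\mcG$-torsors is pointed and connected, with homotopy
sheaves $\pi_1=A$ and $\pi_2=M$. Its sections over a test object, up to
equivalence, form the set $h_{\bbG}$ (\cite{No}, $\S$10 and Appendix A). Pointed
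morphisms $B\bbH\to B\bbG$ are the same as morphisms of the associated group
stacks, and these are the same as butterflies $\bbH\to\bbG$ (\cite{AN1},
$\S$4).

\medskip
\noindent{\em (A2) Postnikov invariants.}
The morphism $B\bbG\to BA$ is a 2-gerbe banded by $M$. It is classified, up to
pointed equivalence, by a class $\kappa\in H^3(BA,M)$ which is {\em reduced},
that is, zero on the base point. A morphism $Z\to BA$ lifts to $B\bbG$ if and
only if it pulls $\kappa$ back to zero. Given a second crossed-module $\bbG'$, a
homomorphism $a\colon A'\to A$ and a compatible homomorphism $b\colon M'\to M$
are induced by a pointed morphism $B\bbG'\to B\bbG$ if and only if
$a^*\kappa=b_*\kappa'$. For the classification of 2-gerbes see \cite{Br}.

\medskip
\noindent{\em (A3) Multiplications.}
A {\em unital multiplication} on $Y=B\bbG$ is a pointed morphism
$Y\times Y\to Y$ whose axes are the identity in $[Y,Y]_*$. A braiding makes the
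product $\mcG\times\mcG\to\mcG$ a morphism of group stacks. This gives a unital
multiplication, which makes $Y$ a group object and induces \eqref{E:prod}
(\cite{No}, Example 6.2 and $\S$7.3). Conversely, every unital multiplication is
equivalent to the multiplication of a braiding (\cite{JS}, $\S$5; \cite{AN1},
$\S$7.1). If $\Phi\colon\mcG\times\mcG\to\mcG$ is the corresponding morphism of
group stacks, the braiding is the composite
$$hg\cong\Phi(1,h)\Phi(g,1)\cong\Phi(g,h)\cong\Phi(g,1)\Phi(1,h)\cong gh.$$
In particular, exchanging the two factors of $Y\times Y$ replaces $\{g,h\}$ by
$\{h,g\}^{-1}$.

\end{document}
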